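\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem*{Thm*}{Theorem}
\newtheorem*{Cor*}{Corollary}
\newtheorem*{Lem*}{Lemma}
\theoremstyle{definition}
\newtheorem*{Rmk*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CP}{\C\mathrm{P}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}
\title[Non-displaceable tori in cotangent bundles]{Non-displaceable Lagrangian tori in
cotangent bundles of Lie groups and flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polterovich's torus in $T^*S^2$ is the first member of a family. We construct non-displaceable
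monotone Lagrangian tori in the cotangent bundles of all compact connected Lie groups, of all full
flag manifolds, and more generally of two-sided torus quotients of simply connected groups. We also
find an arithmetic obstruction. It shows that for $n\geq4$ the complex Floer homology of every
monotone torus in $T^*S^n$ vanishes.
\end{abstract}
\maketitle

Let $G\neq1$ be a compact simply connected Lie group with maximal torus $T$ and centre $Z$. We view
the flag manifold $X=G/T$ as the coadjoint orbit through a positive multiple of the sum of the
positive roots. To a Lagrangian $K\subset X$ we associate the Lagrangian
\[
L_K:=\{(g,\xi)\in G\times\mathfrak g^*=T^*G\mid \xi\in K,\ \mathrm{Ad}^*_g\xi\in K\},
\]
which is a $T$-bundle over $K\times K$. The group $(T\times T)/Z$ acts on $G$ by
$g\mapsto tgt'^{-1}$. If a subtorus $S$, possibly trivial, acts freely, the quotient $G/\!/S$ is a
closed simply connected manifold. Examples are $G$ and $G/T$, the Aloff--Wallach and Eschenburg
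spaces, and the Bott towers. If $K$ is monotone and $T$-invariant, then $L_K$ descends to a
Lagrangian $L_K/S\subset T^*(G/\!/S)$.

Take $G=SU(2)$, $S=1\times T$, and let $K$ be the equator. Then $L_K/S\subset T^*S^2$ consists of
the covectors of a fixed length along the meridians. This is Polterovich's torus. Albers and
Frauenfelder \cite{AF} proved that its Floer homology over $\Z/2\Z$ equals its singular homology, so
that it is not displaceable. Their higher-dimensional examples $S^1\times S^{n-1}\subset T^*S^n$ are
not tori. This suggests two questions.

\begin{enumerate}
\item Does the construction give non-displaceable tori for every $G$?
\item Is there a torus with non-zero Floer homology in every $T^*S^n$?
\end{enumerate}

We use complex coefficients. For a monotone torus $L$ in a simply connected manifold $M$ and a
character $\rho:H_2(M,L)\to\C^*$, we write $\HF(L,\rho)$ for the Floer homology in which a disc of
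class $\beta$ has weight $\rho(\beta)$. This covers all rank one local systems and all relative spin
structures. We call $L$ \emph{wide} if $\HF(L,\rho)\neq0$ for some $\rho$.

A closed simply connected manifold $Q$ is \emph{rationally elliptic} if $\pi_*(Q)\otimes\Q$ has
finite dimension. This holds for all homogeneous spaces and biquotients. For such $Q$ put
\[
d(Q):=\gcd\{k\geq1\mid \pi_{2k+1}(Q)\otimes\Q\neq0\}.
\]

\begin{Thm*}
\begin{enumerate}
\item[(a)] For every $G$ there is a Lagrangian torus $K\subset G/T$ with the following property.
For every $S$ as above, $L=L_K/S$ is a monotone Lagrangian torus in $T^*(G/\!/S)$, and for a
suitable $\rho$
\[
\HF(L,\rho)\cong H_*(L;\C).
\]
In particular $L$ is not displaceable.
\item[(b)] If $Q$ is rationally elliptic and $T^*Q$ contains a wide monotone torus, then $d(Q)=1$.
\end{enumerate}
\end{Thm*}

\begin{Cor*}
The cotangent bundle of every compact connected Lie group contains a non-displaceable Lagrangian
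torus. The cotangent bundle of a simply connected compact rank one symmetric space $Q$ contains a
wide monotone torus if and only if $Q$ is $S^2$ or $S^3$.
\end{Cor*}

\begin{Rmk*}
\begin{enumerate}
\item The disc count of Polterovich's torus is computed in \cite{LM}. For $G=SU(2)$ and $S=1$ we
recover the torus in $T^*S^3$ of Chan--Pomerleano--Ueda \cite{CPU}. For products of copies of
$SU(2)$, non-displaceability follows from this case by the reduction principle of \cite{AM}. We know
of no earlier instance of (a) in which $G$ has a simple factor of higher rank. Further
generalizations of Polterovich's torus in $T^*S^n$ are studied in \cite{OU,BP}; for $n\geq4$ they
are not tori.
\item Abouzaid and Diogo \cite{AD} showed that the zero-section and the Lagrangians
$S^1\times S^{n-1}$ split-generate the compact monotone Fukaya category of $T^*S^n$. They also showed
that for $n=3$ tori can replace $S^1\times S^2$. By (b) no such replacement exists for $n\geq4$. Our
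proof starts from their description of Lagrangians as modules. The idea that a point with
non-trivial stabilizer cannot lie in a torus chart comes from the study of deep loci of cluster
varieties \cite{CGSS}.
\item The torus $K$ comes from a toric degeneration, as in \cite{NNU,GM,CKKP}. For $G=SU(n)$ the
discs on the Gelfand--Cetlin torus were found in \cite{NNU}. In general we only need the signs of the
disc counts, which give Galkin's conifold point \cite{Ga}. To pass to $T^*G$ we use Vinberg's
degeneration of $G_\C$ \cite{Vi}. Discs are lifted from flag manifolds to basic affine spaces in the
related work \cite{Ki}.
\end{enumerate}
\end{Rmk*}

\begin{proof}[Proof of the Theorem]
We first fix conventions. Tori are framed by translation invariant vector fields, and $\mu$ denotes
the Maslov index. Let $\Lambda$ be a totally real torus of half dimension, $p\in\Lambda$, and
$\beta$ a relative class with $\mu(\beta)=2$. Suppose that the space of holomorphic discs
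$u:(\D,S^1)\to(M,\Lambda)$ of class $\beta$ with $u(1)=p$, modulo $\mathrm{Aut}(\D,1)$, is compact.
Then this Fredholm problem of index zero has an Euler number $n_\beta$, which is constant in families
with compact total moduli space. For a monotone torus it is the usual disc count. In that case
\cite[\S3.3]{BC} we have $\HF(L,\rho)\cong H_*(L;\C)$ if
\begin{equation}\tag{$\star$}
\sum_{\mu(\beta)=2}n_\beta\,\rho(\beta)\,\partial\beta=0\quad\text{in }H_1(L;\C),
\end{equation}
and $\HF(L,\rho)=0$ otherwise. Put $d^c=\frac1{4\pi i}(\partial-\bar\partial)$. In a cotangent bundle
the maximum principle lets us count with any compatible complex structure for which the canonical
one-form is $d^c$ of an exhausting function. We need two more observations.

\emph{Signs.} Consider complex Cauchy--Riemann operators on bundles of a fixed rank over $\D$,
trivialized along $S^1$ with Maslov index $2$. Up to isomorphism they form a connected family. So two
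continuous, isomorphism invariant rules for orienting their determinant lines differ by a sign which
depends only on the rank. We call such signs \emph{universal}.

\emph{Torus bundles.} Let $P\to B$ be a holomorphic principal bundle with group $(\C^*)^k$, and let
$\tilde\Lambda\subset P$ be a principal $U(1)^k$-bundle over $\Lambda\subset B$, compatibly framed.
Then $H_2(P,\tilde\Lambda)=H_2(B,\Lambda)$, the Maslov indices agree, and the numbers $n_\beta$ agree
up to a universal sign. Indeed, split the Cauchy--Riemann equation in $P$ using a Chern connection.
Over any smooth disc through $p$, the vertical equation reduces to a Dirichlet problem for the
logarithm of the modulus. It has exactly one solution through a given point above $p$, and that
solution is non-degenerate.

\medskip
Steps 1--5 prove (a), and Steps 6--8 prove (b).

\step{Step 1: the torus $K$.}
Let $N=\dim_\C X$. We use the following result of Caldero and Alexeev--Brion \cite{Ca},
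\cite[\S\S2--3]{AB}. The anticanonical ring of $X$ has a $T$-equivariant flat degeneration
$\mathcal R$ over $\C[t]$, trivial over $t\neq0$. Its special fibre is spanned in degree $k$ by
monomials $y^a$, $a\in k\Delta\cap\Z^N$, which are $T$-eigenvectors. The toric variety $X_0$ of the
rational polytope $\Delta$ is anticanonically polarized, that is,
\[
\Delta=\{a\in\R^N\mid\langle v_j,a\rangle\geq-1\text{ for all }j\},
\]
where the $v_j$ are the primitive generators of the rays of its fan.

Choose $m$ such that the $m$-th Veronese subring of the special fibre is generated in degree one,
and such that $m\Delta$ contains $\pm e_1,\dots,\pm e_N$. Lift the monomials of degree $m$ to
$T$-eigenvectors $x_a\in\mathcal R$, taking for $x_0$ the $m$-th power of a lift of $y^0$ in degree
one. They embed $\mathcal X=\operatorname{Proj}\mathcal R$ in the product of a projective space and
$\C$. Let $\mathcal X^\circ$ be the smooth open set on which $t$ is a submersion. It contains the
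fibres $X_t\cong X$, $t\neq0$, and the smooth part of $X_0$. On $\mathcal X^\circ$ we have
$\operatorname{div}x_0=m\Sigma$. Here $\Sigma$ cuts out an anticanonical divisor on $X_t$ and the
reduced toric boundary on $X_0$.

The functions $w_a=x_a/x_0$ and $t$ embed $U=\{x_0\neq0\}$ as a closed subvariety of an affine
space, and $U\cap X_0=(\C^*)^N$. On this torus $\phi=\log\sum|w_a|^2$ is a proper strictly convex
function of the $\log|w_{e_i}|$. Choose positive multiples $z_i$ of the $w_{e_i}$ so that its minimum
is attained on
\[
K:=\{|z_1|=\dots=|z_N|=1\}.
\]
Near $U\cap X_0$ the functions $(z,t)$ are coordinates. So for small $t$ we may regard $K$ and the
closure of $\mathcal N=\{|\log|z_i||<1\text{ for all }i\}$ as subsets of $X_t$. The torus $T$ acts on
$K$ by translations.

Let $\chi$ be a function of the $|z_i|$, supported in $\mathcal N$ and equal to $1$ near $K$. On $X_t$
replace $\phi$ by $\tilde\phi=\phi+\chi\cdot(\phi(z,0)-\phi(z,t))$. For small $t$ the form
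$\omega=\frac1{2m}dd^c\tilde\phi$ extends to a $T$-invariant K\"ahler form of class $\frac12c_1(X)$.
Since $d\tilde\phi=0$ along $K$, the torus $K$ is Lagrangian, and the Poincar\'e--Lelong formula
gives $\omega(\beta)=\frac12\,\beta\cdot\Sigma$ on $H_2(X_t,K)$.

The disc $u_j(\zeta)=\zeta^{v_j}$ lies in the smooth chart $\C\times(\C^*)^{N-1}\subset X_0$ of the
ray $v_j$. Pushing it into $X_t$ we get a class $\beta_j$ with $\partial\beta_j=v_j$,
$\mu(\beta_j)=2$ and $\beta_j\cdot\Sigma=1$. The identity $\mu(\beta)=2\beta\cdot\Sigma$ holds for
these classes and on $H_2(X)$, hence for all $\beta$. Therefore $\omega=\mu/4$, and $K$ is monotone.

Every line bundle on $X$ is topologically trivial over $K$. Indeed, it is algebraic, so it extends
from $X\times\C^*$ to the smooth variety $\mathcal X^\circ$, and algebraic line bundles on $(\C^*)^N$
are trivial.

\step{Step 2: a solution of $(\star)$ for $K$.}
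We claim that there is a universal sign $\epsilon$ with
\begin{equation}\label{pos}
\epsilon\,n_\beta\geq0\quad\text{for all }\beta,\qquad\epsilon\,n_{\beta_j}\geq1\quad\text{for all }j.
\end{equation}
To prove it we deform the boundary condition $K$ into a complex one.

Let $\mu(\beta)=2$ and $v=\partial\beta$. A holomorphic disc of class $\beta$ with boundary in
$\mathcal N$ meets $\Sigma$ once, transversally and at a smooth point. We fix its parametrization by
requiring $u(0)\in\Sigma$. On $S^1$ write
\[
z(u(\zeta))=\zeta^ve^{b(\zeta)},\qquad b=\sum_{k\in\Z}b_k\zeta^k=b_-+b_+,
\]
where $b_-$ collects the terms with $k<0$. Let $\mathcal H=W^{5/2,2}(S^1,\C^N)=\mathcal H_-\oplus
\mathcal H_+$, normed so that $\|b\|\leq1$ implies $\sup|b|<1$.

The functions $\zeta^mw_a\circ u$ are holomorphic on $\D$, so $|w_a\circ u|\leq C|\zeta|^{-m}$. Here
and below $C$ is independent of $\beta$, $u$, $r$ and small $t$. Fix $r<1/2$. On $U\cap X_0$ we have
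$w_{e_i}w_{-e_i}=1$. Hence, if $t$ is small depending on $r$, then $|w_{e_i}w_{-e_i}-1|<1/2$ along
$u$ on the annulus $r\leq|\zeta|\leq1$. Thus $b$ extends holomorphically to this annulus, and
$|\log|z_i\circ u||\leq C\log(1/r)$ there. Taking Fourier coefficients of $\log|z\circ u|$ on the two
boundary circles, we find for $k\geq1$
\[
|b_k+\overline{b_{-k}}|\leq C,\qquad|b_kr^k+\overline{b_{-k}}\,r^{-k}|\leq C\log(1/r).
\]
It follows that
\begin{equation}\label{decay}
|b_{-k}|\leq Cr^k\log(1/r).
\end{equation}

Let $\Pi:\mathcal H\to\mathcal H_+$ be the bounded real linear operator defined by
$\operatorname{Re}\Pi b=\operatorname{Re}b$ on $S^1$ and $(\Pi b)(1)=b(1)$. It is the identity on
$\mathcal H_+$. By \eqref{decay} we can fix $r$, and then $t$, so that
$\|b_-\|+\|\Pi b_-\|<1/4$ for all our discs.

Let $\mathcal B$ be the set of holomorphic $W^{3,2}$-discs of class $\beta$ with $u(0)\in\Sigma$
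whose boundary is $\zeta^ve^b$ with $\|b\|<1$. It is a complex Hilbert manifold, because
$\bar\partial$ without boundary conditions is onto. Define
\[
\Phi_s:\mathcal B\to\mathcal H_+,\qquad\Phi_s(u)=b_++s\,\Pi b_-,\qquad s\in[0,1].
\]
Trivialize $u^*TX$ holomorphically. Then the linearization of $b_+$ is a Toeplitz operator of complex
index $\mu(\beta)/2=1$, restricted to a hyperplane. The linearization of $b_-$ is a Hankel operator,
which is compact. So each $\Phi_s$ is Fredholm of index zero.

The family is proper over the ball of radius $1/4$. Indeed, suppose that $\Phi_{s_\nu}(u_\nu)$
converges in that ball. By \eqref{decay} a subsequence of the boundary functions converges in
$\mathcal H$, to a limit of norm at most $1/2$. So the vectors $(\zeta^mw_a\circ u_\nu)_a$ converge in
$W^{3,2}(\D)$ to a holomorphic vector $f$ with $f_0=\zeta^m$. If $f(0)\neq0$, then $u_\nu$ converges
in $\mathcal B$. If $f(0)=0$, dividing by a power of $\zeta$ gives a disc $u_\infty$ with boundary
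class $v$ and $u_\infty\cdot m\Sigma<m$. Then $u_\infty\cdot\Sigma=0$, so
$\beta-[u_\infty]\in H_2(X)$ has Chern number one. This is impossible, since $c_1(G/T)$ is even.

The map $\Phi_0$ is holomorphic. We transport its complex orientation along $s$ and take degrees at
$0$. Then $\deg\Phi_1=\deg\Phi_0$, and $\deg\Phi_0$ is the number of preimages of a nearby regular
value. In particular it is non-negative.

The zeros of $\Phi_1=\Pi b$ are exactly the normalized discs with boundary on $K$ and
$z(u(1))=(1,\dots,1)$. Every such disc lies in $\mathcal B$, because it has $b=b_--\Pi b_-$. Both
$n_\beta$ and $\deg\Phi_1$ are Euler numbers of the section $u\mapsto(\bar\partial u,\Pi b)$ on the
space of normalized $W^{3,2}$-maps: one restricts first to the zeros of the second or of the first
component, respectively. The two orientations differ by a universal sign, since the slice
$u(0)\in\Sigma$ is a complex condition met positively by holomorphic discs. So
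$\epsilon n_\beta=\deg\Phi_0\geq0$.

Finally, in $X_0$ the normalized discs near $u_j$ are the $\zeta^{v_j}e^b$ with $b\in\mathcal H_+$,
and on them $\Phi_0=b$. Thus $u_j$ is a non-degenerate zero of $\Phi_0$. The disc lies in
$\mathcal X^\circ$, and near $u_j(0)$ the divisor $\Sigma$ is smooth and transverse to the fibres. By
the implicit function theorem the zero persists for small $t$. This proves \eqref{pos}.

The origin is interior to the convex hull of the $v_j$. By \eqref{pos} the function
$x\mapsto\epsilon\sum n_\beta e^{\langle x,\partial\beta\rangle}$ on $\R^N$ is therefore proper and
positive. Its minimum gives a character $\rho_K$ of $H_1(K)$ for which $\rho_K\circ\partial$ solves
$(\star)$. Equivalently, by the exact sequence of the pair $(X,K)$,
\begin{equation}\label{c}
c:=\sum_{\mu(\beta)=2}n_\beta\,\rho_K(\partial\beta)\,\beta\quad\text{lies in the image of }H_2(X;\C).
\end{equation}
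By the equivariant Moser argument we may assume from now on that $\omega$ is the $G$-invariant form
of class $\frac12c_1(X)$.

\step{Step 3: a degeneration of $T^*G$.}
Let $V_1,\dots,V_l$ be the fundamental unitary representations of $G$, with highest weights
$\varpi_i$ and unit highest weight vectors $f_i$. Then $\omega$ is the sum of the Fubini--Study forms
pulled back by $gT\mapsto[gf_i]$. Put $E=\bigoplus\End V_i$, with the Hilbert--Schmidt norm and the
Liouville form $\lambda=d^c\|A\|^2$. Let $p_\tau\in E$ act by $\tau^{k_1+\dots+k_l}$ on the weight
space $\varpi_i-\sum k_j\alpha_j$ of $V_i$, where the $\alpha_j$ are the simple roots. Thus $p_0$
consists of the projections onto the lines $\C f_i$. Set
\[
Y_\tau:=G_\C\,p_\tau\,G_\C\subset E,\qquad0\leq\tau\leq1.
\]

For $\tau>0$, the element $p_\tau$ agrees with an element of $T_\C$ up to a positive scalar on each
$V_i$. So $Y_\tau$ is a closed copy of $G_\C$. The form $\lambda$ vanishes on Hermitian matrices,
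hence on all fibres of the polar projection $Y_\tau\to G$. It therefore defines a
$G\times G$-equivariant map $Y_\tau\to T^*G$ over $G$ which pulls the canonical form back to
$\lambda$. This map is symplectic, hence a local diffeomorphism. It is proper, because
$\sum_i\operatorname{tr}_{V_i}(\eta e^{2\eta})$, with any positive weights, grows faster than
$|\eta|$ for $\eta\in i\mathfrak g$. So it identifies $(Y_\tau,\lambda)$ with $T^*G$.

The set $Y_0$ is a holomorphic principal $(\C^*)^l$-bundle over $X\times\bar X$. It is associated with
the line bundles $\ell_i\boxtimes\bar\ell_i$, where $\ell_i$ is the tautological bundle of
$\mathbb P(V_i)$. Inside $E^\circ=\prod(\End V_i\setminus0)$ the $Y_\tau$ form a smooth family of
closed submanifolds. To see this, consider the open set $O$ on which all
$\langle A_if_i,f_i\rangle$ are non-zero. Its $G\times G$-translates cover $E^\circ$. By the Bruhat
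decomposition, $Y_\tau\cap O$ consists of the products $n_-hp_\tau n_+$, with $h\in T_\C$ and $n_\pm$
in the two opposite maximal unipotent subgroups. The holomorphic retraction
$A_i\mapsto A_ip_0A_i/\langle A_if_i,f_i\rangle$ sends this product to $n_-hp_0n_+$. Hence
$Y_\tau\cap O$ is a graph over $Y_0\cap O$, depending polynomially on $\tau$.

For $q=hp_\tau$ with $h\in\exp(i\mathfrak t)$, the pull-back of $\lambda$ under
$(g,g')\mapsto gqg'^{-1}$ is $\nu_q(g^{-1}dg)-\nu_q(g'^{-1}dg')$. Here $\nu_q\in\mathfrak t^*$ is the
moment of $q$. For $\tau=0$ it is a fixed multiple of $\sum\varpi_i(h)^2\varpi_i$, which is a local
diffeomorphism in $h$. So for small $\tau$ there is a smooth family $q_\tau=h_\tau p_\tau$ with
$q_0=p_0$ and constant moment. Put
\[
L_\tau:=\{g\,q_\tau\,g'^{-1}\mid gT,\ g'T\in K\}\subset Y_\tau.
\]
These form a smooth family of embeddings of one manifold, on which $\lambda$ does not depend on
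$\tau$. For $\tau>0$ we have $L_\tau=L_K$, up to a rescaling of the fibres of $T^*G$.

The manifold $L_0$ is the $U(1)^l$-bundle $\{\|A_i\|=1\}$ over $K\times K$. By Step 1 this bundle is
trivial. Average a flat connection over $T\times T$; the result is still flat. The horizontal lifts of
the constant vector fields and the fundamental vector fields then form a commuting invariant frame.
So $L_0$ is a torus on which $T\times T$ acts by translations.

Along $L_0$ the form $\lambda$ equals $\sum d^c\log\|A_i\|^2$, whose differential on $Y_0$ is the
pull-back of $\omega\oplus-\omega$. Thus $L_0$ is Lagrangian, and a disc in $Y_0$ bounded by $L_0$ has
the same area and Maslov index as its projection. Since $Y_0\simeq(G\times G)/T$ is simply connected,
every loop in $L_0$ bounds such a disc, and the disc can be pushed into $Y_\tau$. Hence $L_\tau$ is a
monotone Lagrangian torus, with area $\mu/4$.

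\step{Step 4: the discs on $L_K$.}
Let $u=(A_i):\D\to E$ be a non-constant holomorphic disc with boundary on $L_0$. The maps $[A_i]$
extend over the zeros of the $A_i$. By analytic continuation from the boundary, they define a
holomorphic disc $[u]$ in $X\times\bar X$ with boundary on $K\times K$. By the Poincar\'e--Lelong
formula
\[
\operatorname{area}(u)=\operatorname{area}([u])+\sum_i\#\{\text{zeros of }A_i\},
\]
and $\operatorname{area}([u])\in\frac12\Z_{\geq0}$. So $u$ has area at least $1/2$. If equality
holds, no $A_i$ has a zero, and $u$ lies in $Y_0$.

Now let $\tau\to0$ and take holomorphic discs of Maslov index $2$ on $L_\tau$. They have area $1/2$.
Apply Gromov compactness in $E$.\footnote{The tori $L_\tau$ are only isotropic in $E$. Their
symplectic normal bundles are stably trivial. So in some $E\times\C^k$ they lie in a smooth family of
closed Lagrangians, namely their products with a small torus through the origin of the normal fibre.
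To these \cite{Fr} applies.} By the previous paragraph the limit is a single disc, and it lies in
$Y_0\subset E^\circ$. Hence the moduli spaces form a compact family inside the smooth family
$Y_\tau\cap E^\circ$. The disc counts of $L_\tau\subset Y_\tau$ and $L_0\subset Y_0$ therefore agree
for each boundary class. By the observation on torus bundles they are, up to a universal sign, those
of $K\times K\subset X\times\bar X$.

A disc of index $2$ in this product is constant in one factor. The holomorphic discs in $\bar X$ are
the maps $u(\bar\zeta)$ with $u$ holomorphic in $X$. So the classes which occur are $(\beta,0)$ and
$(0,-\beta)$. Their counts are $\epsilon_1n_\beta$ and $\epsilon_2n_\beta$, with universal signs
$\epsilon_1,\epsilon_2$. Let
\[
\partial_1,\partial_2:H_2(X,K)\to H_1(L_K)
\]
send $\beta$ to the boundaries of the lifts of these two classes. The two maps agree on $H_2(X)$,
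because $c_1(\ell_i)(\beta)=c_1(\bar\ell_i)(-\beta)$.

Since $c_1(X)$ is even, the formula $\kappa(\partial\beta)=(-\epsilon_1\epsilon_2)^{\mu(\beta)/2}$
defines a character of $H_1(K)$. Let $\rho$ be the pull-back of the character
$(\kappa\rho_K,\rho_K^{-1})$ of $H_1(K\times K)$ to $H_2(T^*G,L_K)=H_1(L_K)$. The left hand side of
$(\star)$ for $L_K$ is
\[
\sum_\beta n_\beta\,\rho_K(\partial\beta)\big(-\epsilon_2\,\partial_1\beta+\epsilon_2\,\partial_2\beta\big)
=\epsilon_2(\partial_2c-\partial_1c).
\]
It vanishes by \eqref{c}. This proves (a) for $S=1$.

\step{Step 5: the quotients.}
Write $Y=Y_\tau=T^*G$ for a small $\tau>0$. The moment map of $T\times T$ is constant on the invariant
Lagrangian $L_K$. Its value on a circle subgroup is the area of a disc bounded by an orbit. Contracting
the circle in $G\times G$ gives such a disc of Maslov index zero. So $L_K$ lies in the zero level.

The torus $S$ acts freely on $Y$. By the Kempf--Ness theorem \cite{KN}, each closed $S_\C$-orbit meets
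the zero level of the moment map of $S$, and hence has trivial stabilizer. It follows that all orbits
are closed and free. So $Y\to Y/S_\C$ is a holomorphic principal bundle, and its base is the symplectic
quotient $T^*(G/\!/S)$. There the canonical form is $d^c$ of the exhausting function induced by
$\|A\|^2$ on the zero level.

As $S$ acts on $L_K$ freely by translations, $L=L_K/S$ is a torus. The isomorphism
$H_2(Y,L_K)\cong H_2(T^*(G/\!/S),L)$ preserves areas and Maslov indices. It also preserves the
$n_\beta$ up to a universal sign. So $L$ is monotone and $\rho$ descends. Projecting $(\star)$ to
$H_1(L;\C)$ completes the proof of (a).

\step{Step 6: tori as modules.}
Now let $Q$ be rationally elliptic of dimension $n$, and let $L\subset T^*Q$ be a monotone torus with
$\HF(L,\rho)\neq0$.

The restriction of $\rho$ to $H_2(Q)=\pi_1(\Omega Q)$ defines a local system on the free loop space,
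and $\HF(L,\rho)$ is a unital module over the corresponding twisted symplectic cohomology. By
Viterbo's theorem \cite{Ab3}, the latter is the homology of the free loop space twisted by
$\rho'=\rho\cdot(-1)^{w_2(Q)}$. If $\rho'\neq1$, this homology vanishes, as in \cite{AFO}. Indeed
$H_*(\Omega Q;\rho')=0$, because the abelian group $\pi_1(\Omega Q)$ acts trivially on the homology
of the universal cover. So $\rho'=1$. This means that $\rho$ amounts to a spin structure on $L$
relative to the background class $w_2(Q)$, together with a rank one local system.

We fix the relative spin structure. From now on $\rho$ ranges over
$\operatorname{Hom}(H_1(L),\C^*)=(\C^*)^n$, and $L_\rho$ denotes $L$ with that local system. Let
$W(\rho)=\sum n_\beta\rho(\partial\beta)$, with the signs of this spin structure. By $(\star)$, we have
$\HF(L_\rho,L_\rho)\neq0$ exactly on the critical set $\mathcal C$ of $W$, so $\mathcal C$ is not
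empty. For $\eta\in\C^*$ we have $W(\rho\,\eta^\mu)=\eta^2W(\rho)$. Hence $\mathcal C$ is invariant
under $\rho\mapsto\rho\,\eta^\mu$, and $W=0$ on $\mathcal C$. For distinct $\rho,\rho'\in\mathcal C$,
\begin{equation}\label{orth}
\HF(L_{\rho'},L_\rho)=0,
\end{equation}
since Oh's spectral sequence starts from the cohomology of a torus with a non-trivial rank one local
system.

Let $F$ be a cotangent fibre. Abouzaid proved, for the background class $w_2(Q)$, that the wrapped
Floer algebra $\mathcal A$ of $F$ is quasi-isomorphic to $C_{-*}(\Omega Q)$. He also proved that the
open-closed map from its Hochschild homology hits the unit \cite{Ab1,Ab2}. By the monotone generation
criterion \cite[Theorem 1.1]{RS}, $F$ therefore split-generates the $\Z/2\Z$-graded category formed by
$F$ and the $L_\rho$, $\rho\in\mathcal C$. These results are combined in the same way in
\cite[\S3]{AD}. By monotonicity all sums are finite, so the Novikov parameter can be set to $1$. For
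the $\Z/2\Z$-graded $\mathcal A$-modules $M_\rho=CF(L_\rho,F)$ we obtain
\begin{equation}\label{ff}
\HF(L_{\rho'},L_\rho)\cong\operatorname{Ext}_{\mathcal A}(M_\rho,M_{\rho'}).
\end{equation}
In particular the finite-dimensional space $H(M_\rho)$ is non-zero for $\rho\in\mathcal C$.

\step{Step 7: weights separate local systems.}
The algebra $C_*(\Omega Q;\C)$ is quasi-isomorphic to the enveloping algebra $U\fl$ of a positively
graded dg Lie algebra $\fl$ with homology $\fh=\pi_*(\Omega Q)\otimes\C$ \cite[\S26]{FHT}. We regard the
$M_\rho$ as $\Z/2\Z$-graded dg modules over $\fl$. The even part $\fh_\ev$ is a finite-dimensional
nilpotent Lie algebra. So every locally finite $\fh_\ev$-module is the direct sum of its generalized
weight spaces, and taking such a space is an exact functor.

\begin{Lem*}
Let $\fl$ be a positively graded dg Lie algebra with finite-dimensional homology $\fh$. Let $M$ be a
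$\Z/2\Z$-graded dg $\fl$-module. If $H(M)$ is locally finite over $\fh_\ev$ and has the weight $0$,
then $\C\otimes^{\mathbf L}_{U\fl}M\neq0$.
\end{Lem*}

We prove the lemma by induction on $\dim\fh$, the case $\fh=0$ being clear. Let $k$ be the top degree
of $\fh$. Dividing by the acyclic ideal $\fl_{>k}+\partial\fl_{k+1}$, we may assume $\fl_{>k}=0$. A
non-zero cycle $z\in\fl_k$ is then central. Adjoin a central element $y$ with $\partial y=z$. This
gives a dg Lie algebra $\fl'$ with homology $\fh/\C z$. The module
\[
M'=U\fl'\otimes_{U\fl}M=\operatorname{Sym}(y)\otimes M
\]
satisfies $\C\otimes^{\mathbf L}_{U\fl'}M'\simeq\C\otimes^{\mathbf L}_{U\fl}M$. Over $\fl$ it is a
union of finite extensions of shifts of $M$, so $H(M')$ is locally finite. It remains to see that
$H(M')$ has the weight $0$.

If $k$ is even, $M'$ is the cone of $z:M\to M$. On the weight $0$ part of $H(M)$ the element $z$ is
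locally nilpotent, so it has a non-zero kernel there. If $k$ is odd, differentiation in $y$ gives an
exact sequence $0\to M\to M'\to M'\to0$ of $\fl$-modules. If $H(M')$ did not have the weight $0$, then
neither would $H(M)$. This proves the lemma.

Suppose that $H(M_\rho)$ and $H(M_{\rho'})$ have a common weight. Then the lemma applies to
$M=M_\rho\otimes M_{\rho'}^\vee$. Since $H(M_{\rho'})$ is finite-dimensional, the dual of
$\C\otimes^{\mathbf L}_{U\fl}M$ computes $\operatorname{Ext}(M_\rho,M_{\rho'})$. By \eqref{orth} and
\eqref{ff} we conclude:
\begin{equation}\label{sep}
\text{if $\rho,\rho'\in\mathcal C$ and $H(M_\rho)$, $H(M_{\rho'})$ share a weight, then $\rho=\rho'$.}
\end{equation}

\step{Step 8: the grading.}
Choose cocycles $a_1,\dots,a_e\in\mathcal A$ representing a homogeneous basis of $\fh_\ev$. The complex
$M_\rho$ has a finite basis $\gamma_1,\gamma_2,\dots$ of chords which is independent of $\rho$. In this
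basis the differential $\delta(\rho)$ and the products $a_i(\rho)$ are matrices of Laurent polynomials
in $\rho$.

Consider the set of pairs $(\rho,\theta)\in\mathcal C\times\C^e$ such that $\theta$ is a weight of
$H(M_\rho)$. The condition says that some non-zero homology class is a joint eigenvector of the $a_i$
with eigenvalues $\theta_i$. So the set is constructible. It maps onto $\mathcal C$, and by \eqref{sep}
it maps injectively to $\C^e$. Hence $\dim\mathcal C\leq e$. The degrees of a basis of
$\pi_{\mathrm{odd}}(Q)\otimes\Q$ add up to at most $2n-1$ \cite[\S32]{FHT}, so $3e\leq2n-1$ and $e<n$.
Therefore $W$ is not identically zero, and $L$ contains a loop of Maslov index $2$.

The fibre $F$ and the universal cover of $L$ are $\Z$-graded. Lifting the chords $\gamma_j$ to the
universal cover gives them integer degrees. Grade Laurent polynomials by the Maslov index. By the index
formula, $\delta$ is then homogeneous of degree $1$ and $a_i$ of degree $|a_i|$. With
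$\Theta=\operatorname{diag}(\eta^{\deg\gamma_j})$ this reads
\[
\delta(\rho\,\eta^\mu)=\eta\,\Theta^{-1}\delta(\rho)\,\Theta,\qquad
a_i(\rho\,\eta^\mu)=\eta^{|a_i|}\,\Theta^{-1}a_i(\rho)\,\Theta.
\]
Since $\fh_{2k}=\pi_{2k+1}(Q)\otimes\C$, every $|a_i|$ is divisible by $2d(Q)$. Let $\eta$ be a
primitive $2d(Q)$-th root of unity and $\rho\in\mathcal C$. Then $H(M_\rho)$ and
$H(M_{\rho\eta^\mu})$ are isomorphic non-zero $\fh_\ev$-modules. By \eqref{sep} the character
$\eta^\mu$ is trivial. Evaluating it on a loop of index $2$ gives $\eta^2=1$, so $d(Q)=1$. This
completes the proof of (b).
\end{proof}

\begin{proof}[Proof of the Corollary]
A compact connected Lie group has the form $(G\times T^k)/\Gamma$, with $G$ simply connected and
$\Gamma$ finite and central. The product of $L_K$ with the zero-section of $T^*T^k$ satisfies
$(\star)$, so it is not displaceable. (If $G=1$ we take the zero-section alone.) The group $\Gamma$
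acts on this torus freely by translations, so the quotient is a torus. A Hamiltonian isotopy displacing
the quotient would lift to one displacing the product.

The second assertion follows from (a) for $G=SU(2)$, and from (b) with the values
\[
d(S^{2k+1})=k,\quad d(S^{2k})=2k-1,\quad d(\CP^k)=k,\quad
d(\mathbb H\mathrm P^k)=2k+1,\quad d(\mathbb O\mathrm P^2)=11.\qedhere
\]
\end{proof}

\begin{Rmk*}
The tori in (a) lie in a cosphere bundle, so rescaling the fibres gives a continuum of pairwise disjoint
non-displaceable tori. If $G/\!/S$ is spin, Step 6 shows that $\rho$ is an ordinary local system.

Part (b) also excludes spaces of higher rank. We have $d=2$ for $SU(2k)/Sp(k)$, $k\geq2$, and for
$SU(2k+1)/SO(2k+1)$, and $d=4$ for $E_6/F_4$. The two parts together decide the five standard rationally
elliptic $4$-manifolds. There is no wide monotone torus over $S^4$ or $\CP^2$. There is one over
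$S^2\times S^2$ and over $\CP^2\#\pm\CP^2$, which are quotients of $S^3\times S^3$ by linear actions of
$2$-tori.

The theorem falls short of a complete classification. We do not know whether $d(Q)=1$ is sufficient for
every compact simply connected homogeneous space; $S^2\times S^4$ is an undecided example. One cannot
argue factor by factor, since $\mathrm{Spin}(8)$ is diffeomorphic to $\mathrm{Spin}(7)\times S^7$ and
$d(S^7)=3$. Finally, (b) concerns the complex Floer homology of monotone tori. It does not assert that
every Lagrangian torus in $T^*S^n$, $n\geq4$, is displaceable.
\end{Rmk*}

\begin{thebibliography}{CGSS}
\bibitem[Ab1]{Ab1} M.~Abouzaid, \emph{A cotangent fibre generates the Fukaya category}, Adv. Math.
\textbf{228} (2011).
\bibitem[Ab2]{Ab2} M.~Abouzaid, \emph{On the wrapped Fukaya category and based loops}, J. Symplectic
Geom. \textbf{10} (2012).
\bibitem[Ab3]{Ab3} M.~Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, in: Free loop spaces
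in geometry and topology, EMS, 2015.
\bibitem[AD]{AD} M.~Abouzaid and L.~Diogo, \emph{Monotone Lagrangians in cotangent bundles of spheres},
Adv. Math. \textbf{427} (2023).
\bibitem[AM]{AM} M.~Abreu and L.~Macarini, \emph{Remarks on Lagrangian intersections in toric
manifolds}, Trans. Amer. Math. Soc. \textbf{365} (2013).
\bibitem[AF]{AF} P.~Albers and U.~Frauenfelder, \emph{A non-displaceable Lagrangian torus in $T^*S^2$},
Comm. Pure Appl. Math. \textbf{61} (2008).
\bibitem[AFO]{AFO} P.~Albers, U.~Frauenfelder and A.~Oancea, \emph{Local systems on the free loop space
and finiteness of the Hofer--Zehnder capacity}, Math. Ann. \textbf{367} (2017).
\bibitem[AB]{AB} V.~Alexeev and M.~Brion, \emph{Toric degenerations of spherical varieties}, Selecta
Math. \textbf{10} (2004).
\bibitem[BC]{BC} P.~Biran and O.~Cornea, \emph{Lagrangian topology and enumerative geometry}, Geom.
Topol. \textbf{16} (2012).
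\bibitem[BP]{BP} J.~Brendel and A.~Piccirilli, \emph{On Lagrangians of Oakley--Usher type},
arXiv:2607.15136.
\bibitem[Ca]{Ca} P.~Caldero, \emph{Toric degenerations of Schubert varieties}, Transform. Groups
\textbf{7} (2002).
\bibitem[CGSS]{CGSS} M.~Castronovo, M.~Gorsky, J.~Simental and D.~Speyer, \emph{Cluster deep loci and
mirror symmetry}, preprint, 2024.
\bibitem[CPU]{CPU} K.~Chan, D.~Pomerleano and K.~Ueda, \emph{Lagrangian torus fibrations and homological
mirror symmetry for the conifold}, Comm. Math. Phys. \textbf{341} (2016).
\bibitem[CKKP]{CKKP} Y.~Cho, M.~Kim, Y.~Kim and E.~Park, \emph{Cluster algebras and monotone Lagrangian
tori}, arXiv:2401.00252.
\bibitem[FHT]{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory}, Graduate
Texts in Math. 205, Springer, 2001.
\bibitem[Fr]{Fr} U.~Frauenfelder, \emph{Gromov convergence of pseudoholomorphic disks}, J. Fixed Point
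Theory Appl. \textbf{3} (2008).
\bibitem[Ga]{Ga} S.~Galkin, \emph{The conifold point}, arXiv:1404.7388.
\bibitem[GM]{GM} S.~Galkin and G.~Mikhalkin, \emph{Singular symplectic spaces and holomorphic
membranes}, Eur. J. Math. \textbf{8} (2022).
\bibitem[KN]{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture
Notes in Math. 732, Springer, 1979.
\bibitem[Ki]{Ki} Y.~Kim, \emph{Lifting holomorphic disks from flag varieties to basic affine spaces},
arXiv:2608.15571.
\bibitem[LM]{LM} Y.~Lekili and M.~Maydanskiy, \emph{The symplectic topology of some rational homology
balls}, Comment. Math. Helv. \textbf{89} (2014).
\bibitem[NNU]{NNU} T.~Nishinou, Y.~Nohara and K.~Ueda, \emph{Toric degenerations of Gelfand--Cetlin
systems and potential functions}, Adv. Math. \textbf{224} (2010).
\bibitem[OU]{OU} J.~Oakley and M.~Usher, \emph{On certain Lagrangian submanifolds of $S^2\times S^2$ and
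$\CP^n$}, Algebr. Geom. Topol. \textbf{16} (2016).
\bibitem[RS]{RS} A.~Ritter and I.~Smith, \emph{The monotone wrapped Fukaya category and the open-closed
string map}, Selecta Math. \textbf{23} (2017).
\bibitem[Vi]{Vi} E.~Vinberg, \emph{The asymptotic semigroup of a semisimple Lie group}, in: Semigroups in
algebra, geometry and analysis, de Gruyter, 1995.
\end{thebibliography}
\end{document}
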